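\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\supp}{supp}

\title[The $L_{p}$ Minkowski problem for polytopes: a short proof]{A short proof of Zhu's theorem on the $L_{p}$ Minkowski problem for polytopes for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu proved that, for every $p<0$, a discrete measure on the unit sphere that has no essential subspace and is not concentrated on a closed hemisphere is the $L_{p}$ surface area measure of a polytope. We give a short elementary proof. It minimizes one bilinear expression in facet areas and support numbers, and it finds the position of the origin as a Lagrange multiplier.
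\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^{n}$, $n\geq2$, be a \emph{convex body}, that is, a compact convex set with interior points. Write $h(K,\cdot)$ for its support function and $S(K,\cdot)$ for its surface area measure on the unit sphere $S^{n-1}$. When the origin $o$ is interior to $K$ and $p\in\R$, Lutwak \cite{LUT} defined the \emph{$L_{p}$ surface area measure} of $K$ by
$$
dS_{p}(K,\cdot)=h(K,\cdot)^{1-p}\,dS(K,\cdot),
$$
and he raised the following question.

\medskip
\noindent\textbf{$L_{p}$ Minkowski problem:} \textit{Which finite Borel measures on $S^{n-1}$ have the form $S_{p}(K,\cdot)$?}
\medskip

The case $p=1$ was settled by Minkowski, Aleksandrov, and Fenchel and Jessen; see \cite[Section 8.2]{SCH}. For existence theorems in other ranges we refer to \cite{LUT,CW,HLYZ} for $p>1$, to \cite{BLYZ,BHZ} for $p=0$, to \cite{CW,BBCY} for $-n<p<1$, and to \cite{GLW} for $p<-n$. The case $p=-n$ is the centro-affine Minkowski problem.

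This paper concerns \emph{discrete} measures, meaning those with finite support. If a polytope $P$ with $o\in\Int(P)$ has facets with outer unit normals $u_{1},\dots,u_{N}$ and areas $S_{1},\dots,S_{N}$, the definition gives
\begin{equation}\label{eq:Sp}
S_{p}(P,\cdot)=\sum_{k=1}^{N}h(P,u_{k})^{1-p}S_{k}\,\delta_{u_{k}},
\end{equation}
where $\delta_{u}$ is the unit mass at $u$. Call a set of unit vectors \emph{in general position} if each of its subsets with at most $n$ elements is linearly independent. Zhu \cite{ZHU15} first treated such normals in the centro-affine case.

\begin{theoremA}
If the support of a discrete measure $\mu$ on $S^{n-1}$ is in general position and lies in no closed hemisphere, then $\mu=S_{-n}(P,\cdot)$ for some polytope $P$.
\end{theoremA}

Following B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ}, call a linear subspace $X$ with $0<\dim X<n$ \emph{essential} for $\mu$ if no closed hemisphere of $X\cap S^{n-1}$ contains $X\cap\supp\mu$. A measure whose support is in general position has no essential subspace, so the main theorem of Zhu's later paper \cite{ZHU17} extends Theorem A. Our purpose is to give a simpler proof of that theorem.

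\begin{theorem}[Zhu]\label{thm:main}
For $p<0$ and a discrete measure $\mu$ on $S^{n-1}$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a polytope $P$ with $o\in\Int(P)$ such that $S_{p}(P,\cdot)$ equals $\mu$ and has no essential subspace.
\item[(ii)] The measure $\mu$ has no essential subspace and is not concentrated on a closed hemisphere.
\end{enumerate}
\end{theorem}

We know of two earlier proofs. Let $\mu=\sum_{k}\alpha_{k}\delta_{u_{k}}$. Zhu \cite{ZHU17} solves a max--min problem of the kind used by Chou and Wang \cite{CW}, namely
\begin{equation}\label{eq:zhu}
\sup_{P}\ \inf_{\xi\in\Int(P)}\ \sum_{k=1}^{N}\alpha_{k}\big(h(P,u_{k})-\xi\cdot u_{k}\big)^{p},
\end{equation}
where $P$ has volume one and facet normals among the $u_{k}$. He shows that the inner minimizer exists, is unique and depends continuously on $P$, and he differentiates it by the implicit function theorem. He then bounds the diameter by comparing growth rates of support numbers, and he uses a truncation argument to show that no facet is missing. Shan \cite{SHAN} has recently proved a more general homological existence criterion by critical point theory. It also covers antipodal supports, which we do not treat. He deduces Theorem \ref{thm:main} from it by means of Alexander duality and the homotopy type of a complex of hemispheres.

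We replace \eqref{eq:zhu} by a plain minimum of $\sum_{k}a_{k}h(K,u_{k})$, in which the body $K$ and the prospective facet areas $a_{k}$ vary independently. There is no inner minimizer to study, since the origin appears only at the end, as the Lagrange multiplier of the constraint $\sum_{k}a_{k}u_{k}=o$. The diameter bound is a single inequality. No facet is missing because $t^{q}$, for $0<q<1$, has infinite slope at $t=0$. Besides calculus and elementary convexity, the proof uses only Blaschke's selection theorem and the continuity of volume. In particular, it does not assume Minkowski's existence theorem or the Brunn--Minkowski inequality.

Several ingredients come from earlier work. For fixed $a_{k}$, our problem is Minkowski's extremal problem, and the variation of $K$ and the form of the diameter bound are the classical ones \cite[Section 8.2]{SCH}. For a fixed polytope, it is the convex dual of the inner problem in \eqref{eq:zhu}, with the normalization suggested by the reverse H\"older inequality. The normalizing sum $\sum_{k}\alpha_{k}^{1-q}a_{k}^{q}$ is a discrete form of a weighted affine surface area used by Ivaki \cite{IVA}. Building on Lutwak \cite{LUT86}, he combined it with H\"older's inequality and iterated curvature images to solve cases of the problem with continuous densities and $-n<p<1$. The link between nonnegative linear dependences and essential subspaces also appears in the proof of \cite[Lemma 2.2]{SHAN}. Our contribution is the joint minimization and the proof that results from it.

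\section{Preliminaries}

This section fixes notation and recalls the first variation of volume. Our general reference is \cite{SCH}.

We write $x\cdot y$ for the inner product, $V$ for volume, $\mathcal{H}^{n-1}$ for $(n-1)$-dimensional Hausdorff measure, and $t_{+}=\max\{t,0\}$. The support function is $h(K,u)=\max_{x\in K}x\cdot u$. Blaschke's selection theorem states that a sequence of nonempty compact convex subsets of a fixed ball has a subsequence converging in the Hausdorff metric to a compact convex set. Volumes and support functions converge along such a subsequence \cite[Section 1.8]{SCH}.

From now on, $u_{1},\dots,u_{N}$ are distinct unit vectors that lie in no closed hemisphere. The convex cone they generate lies in no half-space, so it is $\R^{n}$. Writing $-\sum_{k}u_{k}$ as a nonnegative combination of the $u_{k}$ and adding $1$ to each coefficient, we obtain $w\in\R^{N}$ with
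\begin{equation}\label{eq:w}
\sum_{k=1}^{N}w_{k}u_{k}=o,\qquad w_{1},\dots,w_{N}>0.
\end{equation}
For $z\in\R^{N}$, put
$$
P(z)=\bigcap_{k=1}^{N}\{x: x\cdot u_{k}\leq z_{k}\},\qquad S_{k}(z)=\mathcal{H}^{n-1}\big(P(z)\cap\{x:x\cdot u_{k}=z_{k}\}\big).
$$
The set $P(z)$ is bounded, again because the $u_{k}$ generate $\R^{n}$ as a cone. If it has interior points, it is a polytope whose outer unit normals are the $u_{k}$ with $S_{k}(z)>0$.

The next formula is classical (see \cite[Lemma 7.5.3]{SCH} or \cite[Lemma 3.2]{HLYZ}), and both earlier proofs quote it. We include a proof to make clear that $S_{k}(z)=0$ is allowed.

\begin{lemma}\label{lem:volume}
If $P(z)$ has interior points, then $\frac{\partial}{\partial z_{k}}V(P(z))=S_{k}(z)$ for every $k$.
\end{lemma}

\begin{proof}
Let $H_{j}=\{x:x\cdot u_{j}=z_{j}\}$ and $C=\{x:x\cdot u_{j}\leq z_{j}\text{ for all }j\neq k\}$. By Fubini's theorem, adding $t$ to $z_{k}$ changes the volume by $\int_{0}^{t}\sigma(s)\,ds$, where
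$$
\sigma(s)=\mathcal{H}^{n-1}\big(\{y\in H_{k}:y+su_{k}\in C\}\big).
$$
Since the normals are distinct and $P(z)$ has interior points, $H_{j}\neq H_{k}$ for $j\neq k$. So almost every $y\in H_{k}$ lies outside $\partial C$. The sets defining $\sigma(s)$ are uniformly bounded for $|s|\leq1$, and dominated convergence gives $\sigma(s)\to\sigma(0)=S_{k}(z)$ as $s\to0$.
\end{proof}

\section{A bilinear extremal problem for the $L_{p}$ Minkowski problem}

Let $p<0$ and $\mu=\sum_{k=1}^{N}\alpha_{k}\delta_{u_{k}}$, where $\alpha_{1},\dots,\alpha_{N}>0$. The conjugate exponent $q=p/(p-1)$ satisfies
$$
0<q<1,\qquad (1-p)(1-q)=1.
$$
Define
$$
A=\Big\{a\in[0,\infty)^{N}:\sum_{k=1}^{N}a_{k}u_{k}=o\Big\},\qquad G(a)=\Big(\sum_{k=1}^{N}\alpha_{k}^{1-q}a_{k}^{q}\Big)^{1/q},
$$
and consider the problem
\begin{equation}\label{eq:problem}
m=\inf\Big\{\sum_{k=1}^{N}a_{k}h(K,u_{k}):\ a\in A,\ K\text{ a convex body},\ G(a)=V(K)=1\Big\}.
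\end{equation}
Admissible pairs exist by \eqref{eq:w}. Since $a\in A$, the sum is unchanged when $K$ is translated. Moving an interior point of $K$ to the origin shows that the sum is positive for every admissible pair.

We first show that a minimizer solves the $L_{p}$ Minkowski problem after a translation and a dilation.

\begin{lemma}\label{lem:solution}
If a pair $(a,K)$ attains the infimum in \eqref{eq:problem}, then $K$ is a polytope with outer unit normals $u_{1},\dots,u_{N}$. Moreover, there are $\xi\in\Int(K)$ and $\lambda>0$ such that $S_{p}(\lambda(K-\xi),\cdot)=\mu$.
\end{lemma}

\begin{proof}
Put $h_{k}=h(K,u_{k})$ and $h=(h_{1},\dots,h_{N})$, so that $m=a\cdot h>0$. Let $b\in A$, and let $z\in\R^{N}$ be such that $P(z)$ has interior points. Since $z_{k}\geq h(P(z),u_{k})$, homogeneity and the definition of $m$ give
\begin{equation}\label{eq:key}
b\cdot z\geq m\,G(b)\,V(P(z))^{1/n}.
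\end{equation}
Taking $(b,z)=(a,h)$ yields $V(P(h))\leq1$. But $K\subset P(h)$ and $V(K)=1$. Hence $K=P(h)$, and equality holds in \eqref{eq:key} at $(a,h)$.

Every $a_{j}$ is positive. Indeed, suppose that $a_{j}=0$, and take $z=h$ and $b=a+tw$, with $t>0$ and $w$ from \eqref{eq:w}. Then $G(b)\geq G(a)=1$, so \eqref{eq:key} gives
$$
1+t\,\frac{w\cdot h}{m}\geq G(b)\geq G(b)^{q}\geq1+\alpha_{j}^{1-q}w_{j}^{q}\,t^{q}.
$$
This is false for small $t$, because $q<1$.

Now fix $b=a$ in \eqref{eq:key}. The function $z\mapsto a\cdot z-mV(P(z))^{1/n}$ has a local minimum at $h$, so Lemma \ref{lem:volume} gives
\begin{equation}\label{eq:areas}
S_{k}(h)=\frac{n}{m}\,a_{k}>0,\qquad k=1,\dots,N.
\end{equation}
In particular, the outer unit normals of $K$ are exactly $u_{1},\dots,u_{N}$.

Next fix $z=h$ in \eqref{eq:key}. As all $a_{k}$ are positive, the function $b\mapsto b\cdot h-mG(b)$ is smooth near $a$, and its restriction to the linear space $\{b\in\R^{N}:\sum_{k}b_{k}u_{k}=o\}$ has a local minimum at $a$. Its gradient at $a$ is therefore orthogonal to this space, and so equals $(\xi\cdot u_{1},\dots,\xi\cdot u_{N})$ for some $\xi\in\R^{n}$. Since $G(a)=1$, this says that
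\begin{equation}\label{eq:heights}
h_{k}-\xi\cdot u_{k}=m\Big(\frac{\alpha_{k}}{a_{k}}\Big)^{1-q}>0,\qquad k=1,\dots,N.
\end{equation}
Thus $\xi$ is an interior point of $P(h)=K$.

By \eqref{eq:Sp}, \eqref{eq:areas}, \eqref{eq:heights} and $(1-p)(1-q)=1$,
$$
S_{p}(K-\xi,\cdot)=\sum_{k=1}^{N}\Big(m^{1-p}\,\frac{\alpha_{k}}{a_{k}}\Big)\Big(\frac{n}{m}\,a_{k}\Big)\delta_{u_{k}}=nm^{-p}\mu.
$$
Dilation by $\lambda$ multiplies $S_{p}$ by $\lambda^{n-p}$, so we may take $\lambda=(m^{p}/n)^{1/(n-p)}$.
\end{proof}

\section{Proof of the main theorem}

It remains to find a minimizer. Essential subspaces enter only at this step.

\begin{lemma}\label{lem:existence}
If $\mu$ has no essential subspace, then the infimum in \eqref{eq:problem} is attained.
\end{lemma}

\begin{proof}
The set $A_{1}=\{a\in A:G(a)=1\}$ is compact. Given $a\in A_{1}$, let $X=\lin\{u_{k}:a_{k}>0\}$, a nonzero subspace. Suppose that a unit vector $v$ satisfies $v\cdot u_{k}\leq0$ whenever $a_{k}>0$. Since $\sum_{k}a_{k}(v\cdot u_{k})=0$, all these inequalities are equalities, so $v\perp X$. Hence no such $v$ lies in $X$, and no closed hemisphere of $X\cap S^{n-1}$ contains $X\cap\supp\mu$. As $X$ is not essential, $X=\R^{n}$, and so there is no such $v$ at all.

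It follows that the continuous function $(a,v)\mapsto\sum_{k}a_{k}(v\cdot u_{k})_{+}$ is positive on the compact set $A_{1}\times S^{n-1}$. Let $c>0$ be its minimum. If $a\in A_{1}$ and a convex body $K$ contains both $o$ and $x$, then
\begin{equation}\label{eq:bound}
c|x|\leq\sum_{k=1}^{N}a_{k}(x\cdot u_{k})_{+}\leq\sum_{k=1}^{N}a_{k}h(K,u_{k}).
\end{equation}

Take a minimizing sequence $(a^{(i)},K_{i})$ for \eqref{eq:problem}, translated so that $o\in K_{i}$. By \eqref{eq:bound}, the $K_{i}$ lie in a fixed ball. By the compactness of $A_{1}$ and Blaschke's theorem, a subsequence converges to a pair $(a,K)$ with $a\in A_{1}$ and $K$ compact and convex. By continuity, $V(K)=1$ and $\sum_{k}a_{k}h(K,u_{k})=m$. So $K$ is a convex body and $(a,K)$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (ii) holds, Lemmas \ref{lem:existence} and \ref{lem:solution} give a polytope $P$ with $o\in\Int(P)$ and $S_{p}(P,\cdot)=\mu$. This measure has no essential subspace by hypothesis, so (i) holds.

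Conversely, if (i) holds, then $\mu$ has no essential subspace, and by \eqref{eq:Sp} its support is the set of outer unit normals of $P$. These lie in no closed hemisphere, because $P$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCY} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti, D. Yang, The $L_{p}$-Minkowski problem for $-n<p<1$. Adv. Math. 341 (2019), 493--535.

\bibitem{BHZ} K. J. B\"or\"oczky, P. Heged\H{u}s, G. Zhu, On the discrete logarithmic Minkowski problem. Int. Math. Res. Not. (2016), 1807--1838.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, The logarithmic Minkowski problem. J. Amer. Math. Soc. 26 (2013), 831--852.

\bibitem{CW} K.-S. Chou, X.-J. Wang, The $L_{p}$-Minkowski problem and the Minkowski problem in centroaffine geometry. Adv. Math. 205 (2006), 33--83.

\bibitem{GLW} Q. Guang, Q.-R. Li, X.-J. Wang, The $L_{p}$-Minkowski problem with super-critical exponents. arXiv:2203.05099.

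\bibitem{HLYZ} D. Hug, E. Lutwak, D. Yang, G. Zhang, On the $L_{p}$ Minkowski problem for polytopes. Discrete Comput. Geom. 33 (2005), 699--715.

\bibitem{IVA} M. N. Ivaki, Iterations of curvature images. Mathematika 66 (2020), 640--648; arXiv:1911.04534.

\bibitem{LUT86} E. Lutwak, On some affine isoperimetric inequalities. J. Differential Geom. 23 (1986), 1--13.

\bibitem{LUT} E. Lutwak, The Brunn--Minkowski--Firey theory I: Mixed volumes and the Minkowski problem. J. Differential Geom. 38 (1993), 131--150.

\bibitem{SCH} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second expanded edition. Cambridge University Press, 2014.

\bibitem{SHAN} J. Shan, The discrete $L_{p}$ Minkowski problem for negative $p$. arXiv:2609.01429 (2026).

\bibitem{ZHU15} G. Zhu, The centro-affine Minkowski problem for polytopes. J. Differential Geom. 101 (2015), 159--174.

\bibitem{ZHU17} G. Zhu, The $L_{p}$ Minkowski problem for polytopes for $p<0$. Indiana Univ. Math. J. 66 (2017), 1333--1350; arXiv:1602.07774.

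\end{thebibliography}

\end{document}
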